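# The expected number of Pareto optima of random 0–1 problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goyal and Rademacher proved that $d$ random linear objectives on $\{0,1\}^n$ have $\Omega(n^{d-1})$ Pareto optima in expectation. We show that for well-spread distributions the true order is $(n^2/\ln n)^{d-1}$, and we find the leading constant. For the uniform random knapsack problem the answer is $(\pi^2/9+o(1))\,n^2/\ln n$, which disproves a conjecture of Beier and Vöcking. In the smoothed model with $m$ perturbed objectives, we show that the maximum expectation lies between $c_m(n^2\phi/\ln n)^m$ and $e^m(1+2n^2\phi)^m$. This determines the exponents of both $n$ and $\phi$.

## 1. Introduction

There are $d=m+1\ge2$ objectives and $n$ binary variables. A solution *dominates* another if it is at least as good in every objective and better in one. Let $P$ be the number of undominated, or *Pareto-optimal*, solutions. Write $L=\ln n$.

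### Previous results

In the **average-case model** we maximize $Vx$ over $\{0,1\}^n$, where $V$ is a random $d\times n$ matrix. The main theorem of Goyal and Rademacher [7], published in journal form in [4], gives $\mathbb EP=\Omega(n^{d-1})$ for independent entries with symmetric densities. For the knapsack problem with uniformly random profits and weights, Beier and Vöcking [2] conjectured from experiments that $\mathbb EP=\Theta(n^2)$.

In the **smoothed model**, the feasible set $\mathcal S\subseteq\{0,1\}^n$ and one objective are arbitrary. The other $m$ objectives are linear, with independent coefficients in $[-1,1]$ whose densities are at most $\phi$. (Our $m$ is usually called $d$ in this literature.) For $m=1$ the maximum of $\mathbb EP$ is $\Theta(n^2\phi)$ unless $\phi$ is exponentially large [1, 4]. For $m\ge2$, the best bounds I know of are:

- $O(n^{2m}\phi^{m(m+1)/2})$, by Moitra and O'Donnell [10];
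- $O(n^{2m}\phi^m)$ for quasiconcave densities, by Brunsch and Röglin [5];
- $\Omega(n^{m-3/2}\phi^m)$ for a specially constructed $\mathcal S$, by Brunsch, Goyal, Rademacher and Röglin [4].

Thus in both models the exponent of $n$ was known only to within a factor of about two.

### New results

Let $\Delta=\{s\in\mathbb R^m:s_i\ge0,\ \sum s_i\le1\}$. For a *slope* $s$, put $u=u(s)=(s_1,\dots,s_m,1-\sum s_i)$. For $v\in\mathbb R^d$ define
$$a=(v^{(1)}-v^{(d)},\dots,v^{(m)}-v^{(d)}),\qquad h=v^{(d)},\qquad b=u\cdot v=h+s\cdot a .$$
The map $v\mapsto(a,b)$ preserves volume. Write $a_j,h_j,b_j$ for these coordinates of the $j$th column $v_j$ of $V$.

Fix $K\ge1$. Call $s\in\Delta$ *good* if every $b_j$ has density at least $1/K$ on $[-n^{-1/2},n^{-1/2}]$. We use two hypotheses.

**(A)** The columns are independent and have densities at most $Ke^{-|v|^2/K}$.

**(B)** Every slope in $\Delta_n=\{s:\min_iu_i(s)\ge n^{-1/3}\}$ is good.

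Hypothesis (B) holds, for suitable $K$ and large $n$, whenever the column densities are uniformly bounded below on a fixed neighbourhood of $0$. Neither symmetry nor identical distribution is required.

**Theorem 1.** Fix $d$ and $K$, assume (A), and let $n\to\infty$.

1. If the good slopes have measure at least $1/K$, then $\mathbb EP=\Omega\big((n^2/\ln n)^{d-1}\big)$.
2. Under (B), $\mathbb EP=\Theta\big((n^2/\ln n)^{d-1}\big)$.
3. Suppose (B) holds and all columns have the same fixed, almost everywhere continuous density $f$. Let $f_s(a,b)$ be $f$ in the coordinates $(a,b)$, and put
$$g(s)=\int f_s(a,0)\,da,\qquad M(s)=\int aa^{\mathsf T}f_s(a,0)\,da.$$
Then
$$\mathbb EP\sim\Big(\frac{\pi^2n^2}{3m\ln n}\Big)^m\int_\Delta g(s)^m\det M(s)\prod_{i=1}^du_i(s)\,ds .$$

**Corollary.** For independent standard Gaussian entries,
$$\mathbb EP\sim\frac1{(d-1)!}\Big(\frac{\pi n^2}{12(d-1)\ln n}\Big)^{d-1}.$$
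For the knapsack problem with independent profits and weights uniform on $[0,1]$,
$$\mathbb EP\sim\frac{\pi^2}{9}\,\frac{n^2}{\ln n}.$$

**Theorem 2.** Fix $m$. For all large $n$ and all $1\le\phi\le2^{n/(2m)}$, there is a knapsack instance with
$$\mathbb EP\ge c_m\,(n^2\phi/\ln n)^m .$$
It has $\mathcal S=\{0,1\}^n$, deterministic nonnegative weights, and $m$ profits per item. The profits are independent and uniform on subintervals of $[0,1]$ of length at least $1/\phi$.

**Theorem 3.** Every instance of the smoothed model satisfies
$$\mathbb EP\le e^m(1+2n^2\phi)^m.$$

For $m\ge2$, a factor of order $(\ln n)^m$ remains between Theorems 2 and 3.

Unlike the theorem of [7], Theorem 1 has quantitative hypotheses on the densities. Some such hypothesis is necessary for any improvement. Take $d=2$, independent random signs, and magnitudes in column $j$ uniform on $[4^j,2\cdot4^j]$ and $[4^{-j},2\cdot4^{-j}]$. Variables whose two signs agree are forced. After complementing variables, the others have signs $(-,+)$. A set of these that is not a prefix is dominated by the prefix ending at its first missing item. Hence $P\le n+1$.

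**Method and credit.** For Theorem 1 we show that subset sums near the Pareto front look locally like a Poisson process. The role of items with small reduced cost $|b_j|$ goes back to Lueker [9] and Dyer and Frieze [6]. Computing factorial moments by classifying tuples according to rank follows work on number partitioning [3]. Lemma 8 adapts the generalized winner gap of Röglin and Teng [12], and the last case of Theorem 2 adapts the cloning idea of [4].

## 2. Proof of Theorem 3

A family $\mathcal F\subseteq\{0,1\}^n$ *shatters* $T\subseteq[n]$ if every $\sigma\in\{0,1\}^T$ equals $x_T$ for some $x\in\mathcal F$. Pajor's lemma [11] states that $\mathcal F$ shatters at least $|\mathcal F|$ sets.

Suppose $D\subseteq\mathbb R^m$ is a down-set and $Z$ has independent coordinates with densities at most $\phi$. Then
$$\Pr(Z\in D,\ Z+\eta\mathbf 1\notin D)\le m\phi\eta. \tag{1}$$
To see this, increase the coordinates by $\eta$ one at a time. Given the other coordinates, leaving $D$ at step $i$ confines $Z_i$ to an interval of length at most $\eta$.

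In this section $V$ is the $m\times n$ matrix of perturbed objectives, all maximized. Order $\mathcal S$ from best to worst in the remaining objective, breaking ties arbitrarily. Let $\mathcal F_z$ be the set of Pareto optima with $Vx\in z+[0,\eta)^m$. By Pajor's lemma,
$$\eta^mP=\int|\mathcal F_z|\,dz\le\sum_T\int\mathbf 1[\mathcal F_z\text{ shatters }T]\,dz. \tag{2}$$

Fix $T$ and write $V'x=\sum_{j\notin T}x_jv_j$. We define two objects that do not depend on the submatrix $V_T$:

- $t_\sigma(z')$ is the first $x\in\mathcal S$ with $x_T=\sigma$ and $V'x\ge z'$, if there is one.
- $D_\sigma(t)$ is the down-set generated by the vectors $V'x$ with $x_T=\sigma$ and $x$ no later than $t$.

Suppose $\mathcal F_z$ shatters $T$. Then all the solutions $t_\sigma(z-V_T\sigma)$ exist. Let $t$ be the last of them, let $\sigma$ be its pattern, and put $z'=z-V_T\sigma$.

Choose $x\in\mathcal F_z$ with $x_T=\sigma$. Since $V'x\in z'+[0,\eta)^m$, the point $z'$ lies in a box of volume at most $(n+\eta)^m$ determined by $V'$.

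Also, $x$ is no earlier than $t$. So no solution up to $t$ has value at least $z+\eta\mathbf 1$, because it would dominate $x$. On the other hand, by the choice of $t$, every pattern has a solution up to $t$ with value at least $z$.

Apply these two facts to the pattern $\sigma^j$ obtained from $\sigma$ by flipping $j\in T$. With $Z_j=z'+(2\sigma_j-1)v_j$, we get
$$Z_j\in D_{\sigma^j}(t_\sigma(z')),\qquad Z_j+\eta\mathbf 1\notin D_{\sigma^j}(t_\sigma(z'))\qquad(j\in T).$$
For fixed $\sigma,z',V'$, these $|T|$ events are independent, and (1) bounds each of them. Sum over $\sigma$, substitute $z'$ for $z$ in (2), and take expectations:
$$\mathbb EP\le(1+n/\eta)^m\sum_T(2m\phi\eta)^{|T|}=(1+n/\eta)^m(1+2m\phi\eta)^n.$$
Taking $\eta=1/(2n\phi)$ proves the theorem. ∎

## 3. Subset sums near the front

This section uses only that the pairs $(a_j,h_j)$ are independent with densities at most $Ce^{-c|(a,h)|^2}$. Put $Ax=\sum_jx_ja_j$ and $b=(b_1,\dots,b_n)$, where $b_j=h_j+s\cdot a_j$.

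We include a parameter $\Lambda\in[1,n^2]$, which equals $1$ for Theorem 1. Constants $c,C>0$ may change from line to line. They may depend on parameters declared fixed, but not on $n$, $s$ or $\Lambda$. Throughout, $n$ is large.

### 3.1 Coordinates

Set
$$\ell=\frac{L}{n\Lambda},\qquad H_0=\ln\big(L^{d/2}\ell^{-m}\big)=\Theta(L),\qquad r_j=\frac nL\,b_j,\qquad Q=[0,1]^m .$$
Let $p(\beta)=1/(1+e^{-\beta})$ and $w=p(1-p)$. Let $H(\beta)$ be the entropy, in nats, of a Bernoulli variable with mean $p(\beta)$. We use the elementary facts
$$H'=-\beta w,\qquad w\le\min(p,1-p)\le H\le Ce^{-|\beta|/2},\qquad \int w=1,\qquad\int H=\int\beta^2w=\frac{\pi^2}3 .$$

Define $\theta=\theta(s)>0$ by
$$\sum_jH(\theta r_j)=H_0. \tag{3}$$
Almost surely, for every $s\in\mathbb R^m$ at most $m$ of the $r_j$ vanish. So $\theta$ exists, is unique, and is smooth in $s$. Put
$$\beta_j=\theta r_j,\qquad p_j=p(\beta_j),\qquad w_j=w(\beta_j),\qquad q_j=(a_j,-\beta_j),$$
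$$z(s)=\sum_jp_ja_j,\qquad\Sigma=\frac1L\sum_jw_jq_jq_j^{\mathsf T}.$$

We have $d\beta_j=(\theta n/L)\,a_j\cdot ds+\beta_j\,d\ln\theta$, and (3) gives $\sum w_j\beta_j\,d\beta_j=0$. Eliminating $d\ln\theta$ from $dz=\sum w_ja_j\,d\beta_j$ gives, in block notation,
$$Dz=n\theta\,\big(\Sigma_{aa}-\Sigma_{a\beta}\Sigma_{\beta\beta}^{-1}\Sigma_{\beta a}\big). \tag{4}$$
The $q_j$ span $\mathbb R^d$, so this matrix is positive definite. Hence $z:\mathbb R^m\to\mathbb R^m$ is injective and open.

Let $\zeta$ be uniform on $Q$ and independent of everything else. For $x\in\{0,1\}^n$ define its *position* and *depth* by
$$S(x)=Ax-z(s)-\zeta,\qquad\tau(x)=-\sum_j(x_j-p_j)\beta_j .$$
Let $X$ be the counting measure of the $2^n$ points $(y,\tau)=(S(x)/\ell,\tau(x))$. The product measure $\mu$ on $\{0,1\}^n$ with means $p_j$ has entropy $H_0$, so
$$\mu(x)=e^{-H_0-\tau(x)}. \tag{5}$$
Let $\psi$ be the characteristic function of $W=\sum_j(x_j-p_j)q_j=(S+\zeta,\tau)$ under $\mu$.

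For the rest of Section 3, $s$ is a good slope.

### 3.2 A typical event

Write $\langle\xi\rangle=\min(|\xi|,1)$. For a fixed bounded set $B$ and any $\xi\ne0$,
$$\operatorname{vol}\{y\in B:|\sin(\xi\cdot y/2)|\le\varepsilon\langle\xi\rangle\}\le C\varepsilon. \tag{6}$$
Indeed, this set is covered by $O(1+|\xi|)$ slabs of width $O(\varepsilon\langle\xi\rangle/|\xi|)$.

**Lemma 4.** There are events $G\subseteq G_0$, with $G_0$ determined by $b$ and $\Pr(G^c)\le Ce^{-cL^{0.6}}$, such that:

- On $G_0$, we have $c\le\theta\le C$, and $J=\{j:1\le r_j\le2\}$ has at least $cL$ elements.
- On $G$, the eigenvalues of $\Sigma$ lie in $[c,C]$, and
$$\sum_jw_j|q_j|^3\le CL^{1.3},\qquad|\psi(\xi)|\le e^{-cL\langle\xi\rangle^2}\quad(|\xi|\le L).$$

In particular, $cn^m\le\det Dz\le Cn^m$ on $G$.

*Proof.* The pair $(a_j,r_j)$ has density at most $C(L/n)e^{-c|a|^2}$. The density of $r_j$ is at least $cL/n$ on $|r|\le\sqrt n/L$. For fixed $t>0$, the mean of $\sum H(tr_j)$ therefore lies between $cL/t$ and $CL/t$ for large $n$. Chernoff bounds give constants $\theta_0,\theta_1>0$ such that $\theta_0\le\theta\le\theta_1$ and $|J|\ge cL$, except with probability $O(n^{-c})$. This defines $G_0$.

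Let $Z_j=e^{-\theta_0|r_j|}(1+|a_j|^2+|r_j|^3)$. For small fixed $\varepsilon$, the density bound gives $\mathbb Ee^{\varepsilon Z_j}\le1+CL/n$. Hence $\sum Z_j\le CL$ except with probability $n^{-c}$. By Markov's inequality,
$$\sum_je^{-\theta_0|r_j|}|a_j|^3\,\mathbf 1[|a_j|>L^{0.3}]\le1$$
except with probability $Ce^{-cL^{0.6}}$. Since $w_j\le e^{-\theta_0|r_j|}$ on $G_0$, the upper bounds on $\Sigma$ and on the third moments follow.

Let $B=\{|a|\le C',\ 1\le r\le2\}$, with $C'$ so large that $\Pr((a_j,r_j)\in B)\ge cL/n$. The functions
$$\chi_\xi(y)=\mathbf 1_B(y)\sin^2(\xi\cdot y/2)/\langle\xi\rangle^2$$
are uniformly bounded. By (6), $\mathbb E\chi_\xi(a_j,r_j)\ge cL/n$. So for each $\xi\neq0$, we have $\sum_j\chi_\xi(a_j,r_j)\ge cL$ except with probability $n^{-c}$.

For fixed $\varepsilon$, the family $\{\chi_\xi:0<|\xi|\le L^2\}$ has an $\varepsilon$-net of size $L^{O(1)}$ in the supremum norm, obtained by discretizing $|\xi|$ and $\xi/|\xi|$. When $\sum Z_j\le CL$, at most $CL$ pairs lie in $B$. A union bound therefore makes the lower bound simultaneous in $\xi$, with a smaller $c$.

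Finally,
$$|\psi(\xi)|^2=\prod_j\big(1-4w_j\sin^2(\xi\cdot q_j/2)\big).$$
On $G_0$ we have $w_j\ge c$ for $j\in J$, and $q_j=(a_j,-\theta r_j)$ with $\theta\in[\theta_0,\theta_1]$. This proves the bound on $\psi$. Letting $\xi\to0$ gives the lower bound on $\Sigma$. ∎

Fix a real Schwartz function $F$ on $\mathbb R^m$ whose Fourier transform equals $1$ on the unit ball. For $E\subseteq\mathbb R^m\times\mathbb R$, let $|E_\tau|$ be the volume of its slice at depth $\tau$. Define a smoothed version of $X(E)$ by
$$Y(E)=\ell^m\sum_xF(S(x))\,|E_{\tau(x)}|.$$
Let $\varphi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$.

**Lemma 5.** On $G_0$, for every real $t$,
$$\#\{x:\tau(x)\le t\}\le C\ell^{-m}L^{m/2}e^t. \tag{7}$$
For each fixed bounded interval $I$, uniformly on $G$ and in $t$,
$$Y(Q\times(t+I))=e^t\Big(\varphi_\Sigma(0,t/\sqrt L)\int_Ie^r\,dr+o(1)\Big). \tag{8}$$

*Proof.* Apply the Berry–Esseen theorem to the coordinates in $J$, conditioning on the others. It shows that $\tau$ lies in any given unit interval with $\mu$-probability at most $CL^{-1/2}$. Now (5) and a geometric sum give (7).

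For (8) we use the standard proof of the local limit theorem (cf. [13]). Lyapunov's theorem and Lemma 4 give $\psi(\xi/\sqrt L)=e^{-\xi^{\mathsf T}\Sigma\xi/2}+o(1)$ on bounded sets of $\xi$. Moreover, $|\psi(\xi/\sqrt L)|\le e^{-c|\xi|^2}$ while $\xi/\sqrt L$ stays in a fixed compact set.

Let $\Phi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give
$$L^{d/2}\,\mathbb E_\mu\Phi(W-y)=\varphi_\Sigma(y/\sqrt L)\int\Phi+o(1),$$
uniformly in $y\in\mathbb R^d$. The indicator of a box lies between two such functions with arbitrarily small $L^1$ distance. So the formula also holds for boxes. In particular, every unit box has probability $O(L^{-d/2})$.

Approximation by step functions now extends the formula to $\Phi(a,r)=F(a)e^r\mathbf 1_I(r)$, with the unit-box bound controlling the tail of $F$. Take $y=(\zeta,t)$ and use (5). The shift $\zeta/\sqrt L$ changes $\varphi_\Sigma$ by $o(1)$. ∎

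### 3.3 Moments

Write $(X)_i=X(X-1)\cdots(X-i+1)$.

**Lemma 6.** On $G_0$, for every Borel set $B\subseteq\mathbb R^m$ and every real $t$,
$$\mathbb E[X(B\times(-\infty,t])\mid b]\le C|B|e^t. \tag{9}$$
Fix $R$ and $k\ge1$, and let $E\subseteq[-R,R]^m\times(-\infty,t]$ be Borel, with $t\le R\sqrt L$. On $G_0$ there is a number $\Gamma_k=\Gamma_k(b,E)\in[0,Ce^{kt}]$ such that
$$\mathbb E\big[(X(E))_i\,Y(E)^{k-i}\mid b\big]=\Gamma_k+O(n^{-c})\qquad(0\le i\le k). \tag{10}$$

*Proof.* Condition on $b$. This fixes $\mu$ and all depths. The $a_j$ remain independent. Since $s$ is good, those with $|b_j|\le n^{-1/2}$ have densities at most $Ce^{-c|a|^2}$.

*A Fourier estimate.* Consider a vector in a fixed dimension $D$ with density at most $Ce^{-c|y|^2}$. Its characteristic function has bounded $L^2$ norm by Plancherel's theorem. Its modulus is at most $e^{-c\langle\xi\rangle^2}$, by (6) applied to the difference of two independent copies. Hence a sum of $cL$ independent such vectors, plus any further independent vector, has a characteristic function $\chi$ with
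$$\int|\chi|\le CL^{-D/2},\qquad\int_{|\xi|>1}|\chi|\le Cn^{-c}. \tag{11}$$
On $|\xi|>1$ we apply Cauchy–Schwarz to two factors and the pointwise bound to the rest.

Apply this to the summands $(x_j-p_j)a_j$, $j\in J$. It shows that every $S(x)$ has density at most $CL^{-m/2}$. Together with (7), this proves (9).

*Expansion of (10).* The left side is the sum of $\mathbb E\prod_l\omega_l(S(x^l))$ over tuples $(x^1,\dots,x^k)$ of solutions of depth at most $t$ whose first $i$ entries are distinct. Here
$$\omega_l=\mathbf 1_{\ell E_{\tau(x^l)}}\quad(l\le i),\qquad\omega_l=\ell^m|E_{\tau(x^l)}|\,F\quad(l>i).$$
In both cases $\|\omega_l\|_1\le C\ell^m$, and $\hat\omega_l=\ell^m(|E_{\tau(x^l)}|+O(\ell))$ on the unit ball. By (5), at most $e^{H_0+t}\le\ell^{-m}n^{o(1)}$ solutions have depth at most $t$.

Call a $k$-tuple *generic* if each of the patterns $0,e_1,\dots,e_k$ equals $(x^1_j,\dots,x^k_j)$ for at least $c_kL$ indices $j\in J$. For small $c_k$, the nongeneric tuples have $\mu^{\otimes k}$-measure $O(n^{-c})$ by a Chernoff bound. By (5), the number of nongeneric $k$-tuples of depth at most $t$ is therefore
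$$O(n^{-c}\ell^{-mk}). \tag{12}$$
The entries of a generic tuple are distinct. Their affine hull contains no other point of $\{0,1\}^n$, because pattern $e_l$ forces the $l$th affine coefficient of such a point to be $0$ or $1$.

*Generic tuples.* Form $\lfloor c_kL\rfloor$ disjoint blocks $j_0,\dots,j_k\in J$ with patterns $0,e_1,\dots,e_k$. A block contributes $Z_l=a_{j_l}-Z_0$ to $S(x^l)$, where $Z_0=\sum_{l=0}^kp_{j_l}a_{j_l}$. The linear map from the block's vectors to $(Z_0,\dots,Z_k)$ has bounded entries and determinant $p_{j_0}^m\ge c$. So $(Z_1,\dots,Z_k)$ has density at most $Ce^{-c|y|^2}$.

Thus (11) applies to $(S(x^1),\dots,S(x^k))$. This vector has a continuous density $\rho\le CL^{-mk/2}$, and Parseval's identity gives
$$\mathbb E\prod_l\omega_l(S(x^l))=\ell^{mk}\Big(\rho(0)\prod_l|E_{\tau(x^l)}|+O(n^{-c})\Big).$$
Let $\Gamma_k$ be the sum of the main terms over generic tuples. It does not depend on $i$, and (7) bounds it by $Ce^{kt}$. The errors sum to $O(n^{-c})$.

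*Nongeneric tuples.* All solutions of depth at most $t$ agree at every $j$ with $|b_j|>n^{-1/2}$. Indeed, each has $\mu$-mass at least $n^{-C}$, while the less likely value of such a coordinate has probability at most $e^{-c\sqrt n/L}$.

Consequently, any $k'\le k$ affinely independent solutions of depth at most $t$ have positions with joint density at most $C$. The differences from the first position have bounded density because of a nonzero integer minor on columns with $|b_j|\le n^{-1/2}$. The first position has bounded conditional density because of $\zeta$.

From a nongeneric tuple, choose a maximal affinely independent subtuple greedily from left to right, and let $k'$ be its size. Its affine hull contains at most $2^{k'-1}$ points of the cube, so it has $O(1)$ completions. Bounding the omitted $\omega_l$ by their suprema, each completion contributes $O(\ell^{mk'})$. There are two cases.

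- Some index $l>i$ is omitted. Then $\|\omega_l\|_\infty\le C\ell^m$, so these tuples contribute at most $\ell^mn^{o(1)}$ in total.
- No index $l>i$ is omitted. Then either nothing is omitted, or an omitted point lies in the affine hull of the chosen points preceding it and differs from all of them. In both situations the chosen subtuple is nongeneric. By (12) with $k'$ in place of $k$, the total is $O(n^{-c})$. ∎

Equation (10) says that $X(E)$ has approximately the moments of a Poisson variable with random mean $Y(E)$. Expand powers of $X$ in falling factorials. Since the fourth central moment of a Poisson variable with mean $y$ is $3y^2+y$, we get
$$\mathbb E[(X(E)-Y(E))^4\mid b]=3\Gamma_2+\Gamma_1+O(n^{-c}).$$
For fixed $R$ and $0\le t\le R\sqrt L$, equation (8) gives $Y(Q\times(t-1,t])\ge ce^t$ on $G$. In this range, (10) and Markov's inequality therefore yield
$$\mathbb E\big[\mathbf 1_G\,X(Q\times(-\infty,t])^4\big]\le Ce^{4t},\qquad\Pr\big(G,\ X(Q\times(t-1,t])=0\big)\le Ce^{-2t}. \tag{13}$$

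## 4. The lower bounds

**Proposition 7.** In the setting of Section 3, fix $\kappa>0$ and let $U$ be a set of good slopes of measure at least $\kappa$. Let domination be any strict partial order such that, whenever $x'$ dominates $x$,
$$b(s)\cdot(x'-x)\ge\kappa\Lambda\,|A(x'-x)|\qquad(s\in U). \tag{14}$$
Then $\mathbb EP\ge c(n^2\Lambda/L)^m$.

*Proof.* Let $s\in U$. On $G$, condition (14) gives $\tau-\tau'\ge c|y'-y|$ for the corresponding points of $X$. So every point of $Q\times(-\infty,t]$, and every point dominating one, lies in
$$\mathcal R_t=\{(y,\tau):\tau\le t+C-c|y|\}.$$
Summing (9) over unit cubes shows that, for fixed $t$ and uniformly in $n$ and $s$,
$$\mathbb E\big[\mathbf 1_G\,X(\mathcal R_t\setminus[-R,R]^d)\big]\to0\qquad(R\to\infty). \tag{15}$$

Choose a large constant $t$ using (13), and then a large constant $R$ using (15). Every solution is Pareto-optimal or is dominated by a Pareto optimum. Hence, with probability at least $1/2$, the event $G$ holds and some Pareto optimum has $\|S(x)\|_\infty\le R\ell$. Call this event $B_s$.

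Since $z$ is injective, a change of variables gives
$$(2R\ell)^mP\ge\int_U\mathbf 1_{B_s}\det Dz(s)\,ds .$$
Take expectations and use $\det Dz\ge cn^m$ on $G$. ∎

**Proof of Theorem 1(1).** Take $\Lambda=1$. If $v\ge0$, then $u\cdot v\ge(\min_iu_i)\|a\|_\infty$. So Proposition 7 applies to the good slopes outside a sufficiently thin fixed neighbourhood of $\partial\Delta$. ∎

**Proof of Theorem 2.** We may choose the weights and intervals at random, and then fix them by averaging.

*Case $1\le\phi<4$.* Take all profits and weights uniform on $[0,1]$. The columns are uniform on $[0,1]^m\times[-1,0]$. All slopes with $u_d$ sufficiently close to $1/2$ are good, because the relevant hyperplanes pass near the centre of this cube. Theorem 1(1) applies.

*Case $4\le\phi\le n^2$.* Let $\alpha_j$ be uniform on $[0,1/2]^m$ and $\xi_j$ uniform on $[0,1]^m$, all independent. Give item $j$ the profit vector $a_j=\alpha_j+\xi_j/\phi$ and the weight $W_j=\mathbf 1\cdot\alpha_j+m/(2\phi)$. Given the $\alpha_j$, this is an instance of the required kind. We apply Section 3 to these $a_j$ and to
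$$h_j=\phi(\mathbf 1\cdot a_j-W_j)=\mathbf 1\cdot\xi_j-m/2.$$

Let $\rho$ be the density of $h_j$, which depends only on $m$. The pair $(a_j,h_j)$ has uniformly bounded support and density at most $2^m\rho(h)$, with equality for $a\in[1/4,1/2]^m$. Since $\rho\ge c$ on $[-1/4,1/4]$, all slopes in $\frac14\Delta$ are good.

If $x'$ dominates $x$, then $A(x'-x)\ge0$ and $h\cdot(x'-x)\ge\phi\|A(x'-x)\|_1$. So (14) holds with $\Lambda=\phi$, and Proposition 7 gives the bound.

*Case $n^2<\phi\le2^{n/(2m)}$.* Take a base instance from the first case with $\lfloor n/4\rfloor$ items. Scale its profits to $[0,1/\phi]$ and its total weight to less than $1$.

Choose $\eta=2^{-k}\in(n/\phi,2n/\phi]$ and put $r=\lfloor n/(4m)\rfloor$. For each $i\le m$, add:

- $k-1$ *small* items with nominal $i$th profits $\eta,2\eta,4\eta,\dots,1/4$;
- $r$ *large* items with nominal $i$th profit $1/2$.

All other nominal profits are zero. Each actual profit is its nominal value plus an independent uniform variable on $[0,1/\phi]$. An added item of nominal profit $\nu$ has weight $n^2\nu/\eta$. The $l$th large item of each group carries an extra weight $l$. There are at most $n$ items so far. Pad to $n$ with items that are each heavier than all of these together.

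Let $x$ consist of a Pareto optimum of the base, any set of small items, and a prefix of each group of large items. Suppose $x'$ dominates $x$. It contains no padding item.

The total noise in any profit is less than $\eta$, so the nominal profit vector of $x'$ is at least that of $x$. A strict inequality would add at least $n^2-mr^2-1>0$ to the weight. So the nominal vectors are equal. This means that $x'$ has the same small items as $x$ and the same number of large items in each group.

Any choice of large items other than the prefixes adds at least $1$ to the weight, which the base cannot offset. Hence $x'$ and $x$ differ only in the base, a contradiction.

The number of Pareto optima is thus at least that of the base multiplied by
$$\big((r+1)2^{k-1}\big)^m\ge(\phi/(16m))^m.\qquad∎$$

## 5. The upper bound and the constant

From now on assume (A) and (B), and take $\Lambda=1$, so that $\ell=L/n$. A vector $v$ is nonnegative exactly when $h\ge\max(0,-a_1,\dots,-a_m)$. Hence a point $(y',\tau')$ of $X$ dominates another point $(y,\tau)$ exactly when
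$$\tau-\tau'\ge\theta\,\gamma_s(y'-y),\qquad\gamma_s(y):=s\cdot y+\max(0,-y_1,\dots,-y_m). \tag{16}$$
For $s\in\Delta$ we have $\gamma_s(y)\le2\|y\|_\infty$. Let $N(s)$ be the number of Pareto optima with $S(x)\in\ell Q$.

### 5.1 A crude bound

**Lemma 8.** For any axis-parallel cube of side $\eta$ in $\mathbb R^m$, the probability that it contains $Ax$ for at least $2^k$ Pareto optima $x$ is at most $(C2^kn\eta)^k$. Here $C$ is independent of $k$ and $\eta$.

*Proof.* Let $h^*$ be the maximum of $h\cdot x$ over all solutions with $Ax$ in the cube. Every Pareto optimum in the cube has $h\cdot x\ge h^*-\eta$, since otherwise a maximizer would dominate it.

Given $2^k$ such optima, split them by a coordinate $j_1$ on which they differ. Keep the larger part and pick $x^1$ from the other. Do this $k$ times, and pick $x^0$ from what remains. On $T=\{j_1,\dots,j_k\}$, the differences $x^i-x^0$ form a triangular matrix with diagonal entries $\pm1$.

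There are at most $n^k2^{k(k+1)}$ choices of the indices and the patterns $\sigma^i=x^i_T$. Fix one. Let $\nu_i$ be the maximum of $\sum_{j\notin T}h_jx_j$ over solutions in the cube with pattern $\sigma^i$. It depends only on $A$ and $(h_j)_{j\notin T}$.

All the numbers $\nu_i+h_T\cdot\sigma^i$ lie in $[h^*-\eta,h^*]$. Subtracting the one with $i=0$ confines $h_T$ to a parallelepiped of volume $(2\eta)^k$. Integrate first over $h_T$, bounding the density of $(a_j,h_j)$ by $Ce^{-c|a_j|^2}$ for $j\in T$. This gives probability at most $(C\eta)^k$, and a union bound finishes the proof. ∎

Put $\delta=n^{-1/3}$ and $\varepsilon=L^2\delta$. For suitable constants, the following event $\mathcal E$ has probability at least $1-n^{-8m}$.

- **(E1)** $|v_j|\le L$ for all $j$.
- **(E2)** For every $s\in\Delta$, at most $Cn\varepsilon$ indices have $|b_j(s)|\le\varepsilon$.
- **(E3)** Every translate of $\ell Q$ contains $Ax$ for at most $e^{C_0\sqrt L}$ Pareto optima.

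Property (E1) follows from (A). For (E2), apply a Chernoff bound with $2\varepsilon$ on a $\delta$-net of $\Delta$, and use (E1).

For (E3), apply Lemma 8 with $k=\lceil C'\sqrt L\rceil$ and $\eta=4^{-k}/(Cn)$. Each grid cube of side $\eta$ fails with probability at most $2^{-k^2}$. Under (E1), only $n^{2m+o(1)}$ fixed grid cubes matter, so a large $C'$ suffices. A translate of $\ell Q$ meets $e^{O(\sqrt L)}$ grid cubes.

We also need to bound $P$ off $\mathcal E$. For $\rho\ge n^2$, we have $\Pr(\sum|a_j|>\rho)\le Cne^{-c\rho}$. Lemma 8 with $\eta=1/\rho$ and $k=20m$, applied to $O(\rho^{2m})$ grid cubes, gives
$$\Pr(P>C\rho^{2m})\le C\rho^{-8m}.$$
So $\mathbb EP^2=O(n^{8m})$, and Cauchy–Schwarz gives $\mathbb E[P\mathbf 1_{\mathcal E^c}]=O(1)$.

### 5.2 Reduction to one cell

**Lemma 9.** With $G=G(s)$ as in Lemma 4,
$$\ell^m\,\mathbb EP=\int_{\Delta_n}\mathbb E\big[\mathbf 1_{\mathcal E\cap G}\,N(s)\det Dz(s)\big]\,ds+o(n^m).$$

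*Proof.* By the last estimate we may work on $\mathcal E$. We have
$$\ell^mP=\int_{\mathbb R^m}\#\{x\text{ Pareto-optimal}:Ax\in z+\zeta+\ell Q\}\,dz. \tag{17}$$
The part over $z(\Delta_n)$ equals $\int_{\Delta_n}N\det Dz\,ds$. We first show that the rest is $o(n^m)$.

Let $x$ be Pareto-optimal. Every point of $V[0,1]^n$ has a preimage with at most $d$ fractional coordinates, and rounding these changes each objective by at most $dL$. So no point of $V[0,1]^n$ exceeds $Vx$ by more than $dL$ in every coordinate. By the minimax theorem, some $s\in\Delta$ satisfies
$$\sum_{j:\,x_j\ne x^s_j}|b_j(s)|=\max_{y\in[0,1]^n}u(s)\cdot V(y-x)\le dL,\qquad\text{where }x_j^s=\mathbf 1[b_j(s)>0].$$
By (E2), $\|x-x^s\|_1\le Cn\varepsilon+dL/\varepsilon=O(n\varepsilon)$.

For every $s$ we also have $\sum_j|p_j-x_j^s|\le H_0$. If $s,s'\in\Delta$ and $|s-s'|=O(\delta)$, then (E1) and (E2) give $\|x^s-x^{s'}\|_1=O(n\varepsilon)$. With $\rho=Ln\varepsilon$, it follows that:

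- $|z(s)-z(s')|=O(\rho)$ for such $s,s'$;
- the integrand in (17) is supported within distance $O(\rho)$ of $z(\Delta_n)$.

Since $z$ is open, the support outside $z(\Delta_n)$ lies within $O(\rho)$ of $z(\partial\Delta_n)$. Cover $\partial\Delta_n$ by $O(\delta^{1-m})$ balls of radius $\delta$. This part of the support then has volume
$$O(\delta^{1-m}\rho^m)=O(L^{3m}\delta n^m).$$
By (E3), it contributes $o(n^m)$.

It remains to discard $G^c$. By (3), for each fixed $k$ and large $n$, at least $k$ indices satisfy $|\theta r_j|\le4L$. Hence $\Pr(\theta>y)\le(CL^2/y)^k$, and every fixed moment of $\theta$ is $L^{O(1)}$. On $\mathcal E$, equation (4) and $\sum w_j\le H_0$ give $\|Dz\|\le Cn\theta L^2$. By (E3) and Cauchy–Schwarz,
$$\mathbb E[\mathbf 1_{\mathcal E\setminus G}\,N\det Dz]\le n^mL^{O(1)}e^{C_0\sqrt L-cL^{0.6}}=o(n^m),$$
uniformly on $\Delta_n$. ∎

### 5.3 Proof of Theorem 1(2)

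Put $C_1=2\theta_1$ and $t_1=\lceil C_0\sqrt L\rceil$, and work on $\mathcal E\cap G$. By (16), a Pareto optimum counted by $N$ with depth greater than $t+C_1$ forces $X(Q\times(t-1,t])=0$. We split the optima by depth.

- For an integer $0\le t\le t_1$, Hölder's inequality and (13) bound the expected number with depth in $(t+C_1,t+C_1+1]$ by $Ce^t(e^{-2t})^{3/4}=Ce^{-t/2}$.
- By (E3) and (13), those deeper than $t_1+C_1$ contribute at most $Ce^{C_0\sqrt L-2t_1}=o(1)$.
- By (9), those of depth at most $-T$ contribute at most $Ce^{-T}$.

Let $N_T$ count the optima in $N$ with $|\tau|\le T$. For every fixed $T\ge0$, uniformly on $\Delta_n$, we obtain
$$\mathbb E[\mathbf 1_{\mathcal E\cap G}(N-N_T)]\le Ce^{-T/2}+o(1), \tag{18}$$
with $C$ independent of $T$. Together with (9), this gives $\mathbb E[\mathbf 1_{\mathcal E\cap G}N]\le C$.

Since $\det Dz\le Cn^m$ on $G$, Lemma 9 gives $\mathbb EP=O((n/\ell)^m)$. The lower bound is part (1). ∎

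### 5.4 Proof of Theorem 1(3)

By Fubini's theorem, for almost every $s$ the density $f$ is continuous at almost every point of the hyperplane $b=0$. Fix such an $s$ in the interior of $\Delta$. By dominated convergence and (B), $g(s)>0$.

*The parameters converge.* Suppose $|\chi(a,r)|\le C(1+|a|^2)e^{-c|r|}$. Then, in probability,
$$\frac1L\sum_j\chi(a_j,r_j)\to\iint\chi(a,r)f_s(a,0)\,da\,dr .$$
Indeed, the mean converges by dominated convergence, and the variance is $O(1/L)$.

Apply this to $H(tr)$ for fixed $t$. Since $H_0\sim mL$, monotonicity in $t$ gives
$$\theta\to\theta_*=\frac{\pi^2g(s)}{3m}.$$
Next apply it to the summands of $\Sigma$ at $\theta_*$. Their $\theta$-derivatives on $[\theta_0,\theta_1]$ obey the same bound as $\chi$, so replacing $\theta_*$ by $\theta$ does not change the limit. As $\int\beta w=0$, we obtain
$$\Sigma\to\Sigma_*=\operatorname{diag}(M(s)/\theta_*,\,m),\qquad n^{-m}\det Dz\to\det M(s)$$
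in probability.

*The Poisson limit.* Let $\nu$ be the measure $\alpha e^\tau\,dy\,d\tau$, where $\alpha=\varphi_{\Sigma_*}(0)$. Let $E$ be a finite union of bounded boxes. By (8), $Y(E)\to\nu(E)$ in probability. By (10) with $i=0$, all even moments of $\mathbf 1_{G_0}Y(E)$ are bounded. Comparing $i=0$ with $i=k$ in (10) now gives
$$\mathbb E[\mathbf 1_{G_0}(X(E))_k]\to\nu(E)^k\qquad\text{for every }k.$$
So $\mathbf 1_{G_0}X(E)$ converges in law to a Poisson variable with mean $\nu(E)$, and its mean converges too.

Kallenberg's criterion [8, Ch. 16] says that convergence of means and void probabilities on such sets suffices for convergence to a Poisson process with diffuse intensity. Hence $X$ converges in law to the Poisson process of intensity $\nu$.

*Counting undominated points.* Fix $T$ and a large $R$. Count the points of $Q\times[-T,T]$ that are not dominated, in the sense of (16), by a point of $[-R,R]^d$. This count is a function of $(X,\theta)$ that is almost surely continuous at the limit, so it converges in law.

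By (15), the probability that $G$ holds and this count differs from $N_T$ tends to $0$ as $R\to\infty$. The same truncation is valid for the Poisson process, because $\nu(\mathcal R_T)<\infty$. Thus $N_T$ converges in law to its Poisson analogue. By (13), $\mathbf 1_GN_T$ is uniformly integrable.

The volume-preserving change of variables $(a,b)\mapsto v$ gives
$$\int e^{-\gamma_s(a)}\,da=\iint_{b\ge\gamma_s(a)}e^{-b}\,db\,da=\int_{\mathbb R^d_+}e^{-u\cdot v}\,dv=\frac1{\prod_iu_i}.$$
So the region dominating a point of depth $\tau$ has $\nu$-measure $\alpha e^\tau/\lambda$, where $\lambda=\theta_*^m\prod_iu_i$. By the Mecke formula, the expected number of undominated Poisson points in $Q\times\mathbb R$ is
$$\int_{-\infty}^\infty\alpha e^\tau\exp(-\alpha e^\tau/\lambda)\,d\tau=\lambda .$$

Recall that $n^{-m}\det Dz$ is bounded on $G$. Letting $T\to\infty$ and using (18), we conclude that
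$$n^{-m}\,\mathbb E[\mathbf 1_{\mathcal E\cap G}\,N\det Dz]\to\theta_*^m\det M(s)\prod_iu_i .$$
By Section 5.3, the left side is bounded uniformly on $\Delta_n$. Dominated convergence in Lemma 9 proves the formula. ∎

### 5.5 Proof of the Corollary

*Gaussian entries.* Here $g=(2\pi)^{-1/2}|u|^{-1}$ and $M=g\operatorname{Cov}(a\mid b)$. Since $\det\operatorname{Cov}(a,b)=1$ and $\operatorname{Var}b=|u|^2$, we have $\det\operatorname{Cov}(a\mid b)=|u|^{-2}$. So $g^m\det M=(2\pi)^{-m}|u|^{-2d}$.

Substituting $v=r\,u(s)$ in $\int_{\mathbb R_+^d}\big(\prod_iv^{(i)}\big)e^{-|v|^2/2}\,dv=1$ gives
$$\int_\Delta|u|^{-2d}\prod_iu_i\,ds=\frac1{2^m\,m!}.$$
The first formula follows.

*Knapsack.* The columns are uniform on $[0,1]\times[-1,0]$. The density of $b$ is at least $1/2$ on $|b|\le\min(s,1-s)/4$, so (B) holds.

On the line $b=0$ we have $v=((1-s)a,-sa)$ with $0\le a\le r:=1/\max(s,1-s)$. Thus $g=r$ and $M=r^3/3$, and
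$$\int_0^1gM\,s(1-s)\,ds=\frac23\int_{1/2}^1\frac{1-s}{s^3}\,ds=\frac13 .$$
Multiplying by $\pi^2n^2/(3\ln n)$ gives the second formula. ∎

## References

1. R. Beier, H. Röglin, B. Vöcking. The smoothed number of Pareto optimal solutions in bicriteria integer optimization. *IPCO* 2007, 53–67.
2. R. Beier, B. Vöcking. An experimental study of random knapsack problems. *Algorithmica* 45 (2006).
3. C. Borgs, J. Chayes, S. Mertens, C. Nair. Proof of the local REM conjecture for number partitioning I. *Random Structures & Algorithms* 34 (2009).
4. T. Brunsch, N. Goyal, L. Rademacher, H. Röglin. Lower bounds for the average and smoothed number of Pareto-optima. *Theory of Computing* 10 (2014), 237–256.
5. T. Brunsch, H. Röglin. Improved smoothed analysis of multiobjective optimization. *J. ACM* 62 (2015); arXiv:1111.1546.
6. M. Dyer, A. Frieze. Probabilistic analysis of the multidimensional knapsack problem. *Math. Oper. Res.* 14 (1989).
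7. N. Goyal, L. Rademacher. Lower bounds for the average and smoothed number of Pareto optima. arXiv:1107.3876 (2011).
8. O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.
9. G. Lueker. On the average difference between the solutions to linear and integer knapsack problems. In *Applied Probability–Computer Science: The Interface*, vol. 1, 1982.
10. A. Moitra, R. O'Donnell. Pareto optimal solutions for smoothed analysts. *SIAM J. Comput.* 41 (2012); arXiv:1011.2249.
11. A. Pajor. *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann, 1985.
12. H. Röglin, S.-H. Teng. Smoothed analysis of multiobjective optimization. *FOCS* 2009.
13. C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* 36 (1965).
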